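\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[4]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\title[Multiplicity and exponent of the multiplicative group]
{A local law and Gaussian limits for the multiplicity\\
and the exponent of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine how many moduli share the multiplicative group of a
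typical integer $n\le x$. Up to a factor
$\exp(O(\log_2x\,(\log_3x)^2))$, the answer is an explicit product over
the primes dividing $\varphi(n)$. The same formula counts the solutions
of $\varphi(m)=\varphi(n)$. The logarithm of this multiplicity has normal
order $\tfrac12(\log_2n)^2\log_3n$, which closes the gap in a theorem of
Luca and Pollack. We find its second term and its far upper tail, and we
prove that it has a joint Gaussian limit with $\log(n/\lambda(n))$, where
$\lambda$ is Carmichael's function. The Gaussian law for $\lambda$ holds
with the center of Erd\H os, Pomerance, and Schmutz if and only if the
Riemann hypothesis is true.
\end{abstract}
\maketitle

\section{Introduction}
Put $U(n)=(\mathbb Z/n\mathbb Z)^\times$, and let $\varphi(n)$ and
$\lambda(n)$ be the order and the exponent of this group. Define
\[
 F(n)=\#\{m\ge1:\varphi(m)=\varphi(n)\},\qquad
 F_U(n)=\#\{m\ge1:U(m)\cong U(n)\}.
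\]
Thus $F_U(n)$ measures how far the group is from determining its
modulus. Carmichael's conjecture asserts that $F(n)\ge2$ for all $n$.

In 2026, Guo \cite{Guo} answered a question of Pollack \cite{Pollack}
by proving a Gaussian limit for the number of non-cyclic Sylow subgroups
of $U(n)$. Earlier laws of this kind concern the number of all
nontrivial Sylow subgroups \cite{EP} and the number of subgroups
\cite{MT}. Each of them describes one statistic of $U(n)$. Behind them
lies the question of how often an individual group occurs, that is,
of the size of $F_U(n)$.

In 2011, Luca and Pollack \cite{LP} proved that, for each fixed
$\epsilon>0$ and almost all $n$,
\begin{equation}\label{eq:LP}
 \frac12-\epsilon<\frac{\log F(n)}{(\log_2n)^2\log_3n}<\frac32+\epsilon.
\end{equation}
Here $\log_k$ is the $k$-fold iterate of the natural logarithm. We know of
no later improvement. Our first result, Theorem \ref{thm:local}, is a
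formula for $F(n)$ and $F_U(n)$ in terms of the primes dividing
$\varphi(n)$. It involves all Sylow subgroups at once. It shows that the
ratio in \eqref{eq:LP} tends to $\frac12$, and it is precise enough to
give the next term and a limiting distribution.

In 1991, Erd\H os, Pomerance, and Schmutz \cite[Theorem 2]{EPS} showed
that almost all $n$ satisfy
\begin{equation}\label{eq:EPS}
 \log\frac n{\lambda(n)}
 =\log_2n\,\bigl(\log_3n+A+O((\log_3n)^{-1+\epsilon})\bigr),\qquad
 A=-1+\sum_q\frac{\log q}{(q-1)^2}.
\end{equation}
Theorem \ref{thm:joint} shows that the fluctuations of this quantity are
Gaussian, of size $\sqrt{\log_2n}\,\log_3n$. At that scale the correct
center depends on the zeros of $\zeta(s)$; see Corollary \ref{cor:RH}.

Other work concerns the extremes. Ford \cite{Ford} showed that most
\emph{values} of $\varphi$ have bounded multiplicity. Erd\H os
\cite{Erdos} and Pomerance \cite{Pom80} studied the largest
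multiplicities, and a recent preprint \cite{OAfibers} obtains
$F(n)>\varphi(n)^{1-\epsilon}$ infinitely often. Small values of $\lambda$
are counted in \cite{Pollack26}. Theorem \ref{thm:tail} treats
multiplicities between the typical and the largest ones.

Our lower bound for $F(n)$ is a weighted form of the pigeonhole argument
of \cite{Erdos,LP}. For the upper bound we count the pairs with
$\varphi(m)=\varphi(n)$. Arranging the common prime factors in a matrix,
and sieving from the largest downwards, is a device of Maier and Pomerance
\cite{MP} and Ford \cite{Ford}; see also \cite{FLP}. We apply it to
about $2\log_2x$ primes at once, with a weight that makes the count
sharp. The Gaussian limit uses the Kubilius model, as in \cite{Guo}.
The sum over zeros in \eqref{eq:explicit} has an analogue for random
permutations, due to Zacharovas \cite{Zach}. No unproved hypothesis is
assumed.

The letters $p$ and $q$ are reserved for primes, and $x$ is large.
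We use $\omega$, $\Omega$, $\Lambda$, and $\rad$ in their usual senses, and
$t_+=\max(t,0)$. The symbols $\Pp_x$ and $\E_x$ refer to a uniformly
random integer $n\le x$, and ``almost all $n\le x$'' allows $o(x)$
exceptions. Convergence in distribution is written $\Longrightarrow$, and
$Y=O_\Pp(T)$ means that $Y/T$ is tight as $x\to\infty$. Put
\[
 L=\log_2x,\qquad w(q)=1+\log\frac{\log x}{\log q}\quad(q\le x),\qquad
 \Pi(v)=\prod_{q\mid v}w(q).
\]
We also count moduli with a given exponent:
$F_\lambda(n)=\#\{m\le x:\lambda(m)=\lambda(n)\}$.
The center for Carmichael's function is $M(L)$, where
\[
 M(t)=\sum_{d\ge2}\Lambda(d)\,g\Bigl(\frac t{\varphi(d)}\Bigr),\qquad
 g(a)=a-1+e^{-a}.
\]
The series converges because $0\le g(a)\le a^2/2$ for $a\ge0$.

\begin{theorem}\label{thm:local}
For almost all $n\le x$, each of $F(n)$, $F_U(n)$, and $F_\lambda(n)$ is
equal to
\[
 \exp\Bigl(-\tfrac12L^2+O\bigl(L(\log L)^2\bigr)\Bigr)
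 \prod_{q\mid\varphi(n)}\Bigl(1+\log\frac{\log x}{\log q}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:joint}
Under $\Pp_x$, as $x\to\infty$,
\[
 \left(\frac{\log(n/\lambda(n))-M(L)}{L^{1/2}\log L},\
 \frac{\log F(n)-\frac12L^2\log L+\frac34L^2}{L^{3/2}\log L}\right)
 \Longrightarrow
 N_2\left(0,\begin{pmatrix}3/2&1/2\\1/2&1/3\end{pmatrix}\right).
\]
The same limit holds with $F_U$ or $F_\lambda$ in place of $F$.
\end{theorem}

In particular, on a set of asymptotic density one,
\[
 \log F(n)=\tfrac12(\log_2n)^2\log_3n-\bigl(\tfrac34+o(1)\bigr)(\log_2n)^2.
\]

\begin{theorem}\label{thm:tail}
Fix $0<\beta<1$ and put $K=\exp((\log x)^\beta)$. Then
\[
 \Pp_x(F(n)\ge K)=
 \exp\left(-\Bigl(\log\frac1{1-\beta}+o(1)\Bigr)\frac{\log K}{\log_2K}\right),
\]
and the same is true for $F_U$.
\end{theorem}

\begin{corollary}\label{cor:RH}
With $A$ as in \eqref{eq:EPS}, the Riemann hypothesis is equivalent to
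\[
 \frac{\log(n/\lambda(n))-L\log L-AL}{\sqrt{3L/2}\,\log L}
 \Longrightarrow N(0,1)\quad\text{under }\Pp_x.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:joint}, this limit holds exactly when
$M(t)-t\log t-At=o(\sqrt t\log t)$. Now apply Lemma \ref{lem:center}.
\end{proof}

We next find how many groups are needed to account for a given
proportion of the moduli. Let $\Phi$ be the distribution function of $N(0,1)$.

\begin{corollary}\label{cor:cover}
Fix $0<\theta<1$. Let $N_\theta(x)$ be the least size of a set
$\mathcal A$ of integers with $\Pp_x(\varphi(n)\in\mathcal A)\ge\theta$. Then
\[
 \log\frac x{N_\theta(x)}=\tfrac12L^2\log L-\tfrac34L^2
 -\bigl(\Phi^{-1}(\theta)+o(1)\bigr)\frac{L^{3/2}\log L}{\sqrt3}.
\]
The same holds for sets of isomorphism classes containing $U(n)$.
\end{corollary}
\begin{proof}
Only $O(xL)$ integers $m$ have $\varphi(m)\le x$. So the $n\le x$ with
$F(n)\ge T$ give $O(xL/T)$ values of $\varphi$. Conversely, every
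$\mathcal A$ satisfies
$\Pp_x(\varphi(n)\in\mathcal A)\le\Pp_x(F(n)\ge T)+|\mathcal A|T/\lfloor x\rfloor$.
Use Theorem \ref{thm:joint} to choose $T$ with $\Pp_x(F(n)\ge T)$
slightly above $\theta$ in the first bound and slightly below $\theta$ in
the second. For groups, use $F_U$.
\end{proof}

Theorem \ref{thm:local} also compares $\varphi(n)$ with an independent
model. On the integers with no prime factor above $x$, put
\[
 \nu(v)=\frac{\Pi(v)}{Zv},\qquad
 Z=\prod_{q\le x}\Bigl(1+\frac{w(q)}{q-1}\Bigr).
\]
This is a probability measure under which the exponents of different
primes are independent. By Mertens' theorem,
\begin{equation}\label{eq:Z}
 \log Z\le\sum_{q\le x}\frac{w(q)}{q-1}=\tfrac12L^2+O(L).
\end{equation}

\begin{corollary}\label{cor:transfer}
There is an absolute constant $C$ such that
$\Pp_x(\varphi(n)\in\mathcal A_x)\to0$ for all sets $\mathcal A_x$ with
$\nu(\mathcal A_x)\le\exp(-CL(\log L)^2)$.
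\end{corollary}
\begin{proof}
By \eqref{eq:Z}, each value $v\le x$ that obeys the formula of Theorem
\ref{thm:local} has at most $x\nu(v)\exp(O(L(\log L)^2))$ preimages.
Sum over $v\in\mathcal A_x$.
\end{proof}

\section{Arithmetic estimates}
We first collect the prime sums that we need. We then define a set of
typical moduli and count the pairs in it with equal totients.

\subsection{Prime sums}
Uniformly for $d\ge2$ and $X\ge3$,
\begin{equation}\label{eq:AP}
 \sum_{\substack{p\le x\\p\equiv1\ (d)}}\frac1p\ll\frac L{\varphi(d)},\qquad
 \sum_{\substack{p\le X\\p\equiv1\ (d)}}\frac1p
 =\frac{\log_2X+O(\log d)}{\varphi(d)}.
\end{equation}
The first bound follows from the Brun--Titchmarsh inequality. The second
is due to Norton \cite{Norton} and Pomerance \cite{Pom77}.

Let $h\in\{1,2\}$, and let $b_1,\dots,b_h\le x$ be distinct positive
integers. The upper bound sieve \cite[Chapter 2]{HR} shows that, for
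$T\ge2$, the number of $q\le T$ with every $b_iq+1$ prime is
$O\bigl((E/\varphi(E))^hT/(\log T)^{h+1}\bigr)$. Here $E=b_1$ if $h=1$, and
$E=b_1b_2|b_1-b_2|$ if $h=2$. Since $E/\varphi(E)\ll L$, dyadic summation gives
\begin{equation}\label{eq:sieve}
 \sum_{\substack{q\ge Y\\ \text{all }b_iq+1\text{ prime}}}\frac1q
 \ll\Bigl(\frac L{\log Y}\Bigr)^h\qquad(Y>1).
\end{equation}
We also use the Tur\'an--Kubilius inequality \cite[Chapter III.3]{TenBook}:
for real numbers $a_p$,
\begin{equation}\label{eq:TK}
 \E_x\Bigl(\sum_{p\mid n}a_p-\sum_{p\le x}\frac{a_p}p\Bigr)^2
 \ll\sum_{p\le x}\frac{a_p^2}p.
\end{equation}

Define the \emph{level} of a prime by $\ell(p)=\max(1,\lceil\log_2p\rceil)$.
Put $J=\lceil L\rceil$ and, for $1\le j\le J$,
\[
 w_j=J+1-j,\qquad k_j(n)=\#\{p\mid n:\ell(p)\ge j\}.
\]
A prime $q\le x$ of level $j$ has $w(q)\ge1$ and $w(q)=w_j+O(1)$.
Mertens' theorem gives
\begin{equation}\label{eq:levels}
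 \sum_{\ell(q)=j}\frac1q=1+O(e^{-j}),\qquad
 \sum_{\substack{p\le x\\\ell(p)\ge j}}\frac1p=w_j+O(1).
\end{equation}

\begin{lemma}\label{lem:shifted}
Let $c(q)\in[0,1]$ for $q\le x$, and put
$\delta(p)=\sum_{q\mid p-1}c(q)-\sum_{q\le p}c(q)/q$. Then
\[
 \sum_{p\le x}\frac{\delta(p)}p\ll L,\qquad
 \sum_{p\le x}\frac{\delta(p)^2}{p\,\ell(p)}\ll L.
\]
\end{lemma}
\begin{proof}
Let $2\le T<T'\le\min(2T,x)$. For $T<p\le T'$, only $O(1)$ primes above
$T^{1/5}$ divide $p-1$. Hence
\[
 \delta(p)=\sum_{q\le T^{1/5}}c(q)\Bigl(\ind_{\{q\mid p-1\}}-\frac1{q-1}\Bigr)+O(1).
\]
Average this sum and its square over $p$, using the Bombieri--Vinogradov
theorem \cite[Chapter 28]{Davenport} for moduli up to $T^{2/5}$. The main
terms cancel, except on the diagonal of the square. Therefore
\[
 \sum_{T<p\le T'}\frac{\delta(p)}p\ll\frac1{\log T},\qquad
 \sum_{T<p\le T'}\frac{\delta(p)^2}p\ll\frac{\log_2(3T)}{\log T}.
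\]
Now sum over $T=2^i$.
\end{proof}

\subsection{Typical moduli}
Let $\cT$ be the set of $n\le x$ satisfying
\begin{gather}
 n/\rad(n)\le L,\qquad\omega(n)\le2L,\qquad
 \log\bigl(\varphi(n)/\lambda(n)\bigr)\le L(\log L)^2,\label{eq:T1}\\
 \Omega(\varphi(n))\le L^3,\qquad
 \Omega(\varphi(n))-\omega(\varphi(n))\le L\log L,\label{eq:T2}\\
 \sum_{j\le J}\frac{(k_j(n)-w_j)^2}{w_j}\le L\log L,\label{eq:T3}\\
 \sum_{p\mid n}\bigl(\ell(p)-2\omega(p-1)\bigr)_+\le L\log L.\label{eq:T4}
\end{gather}
For a prime power $d$, put $N_d(n)=\#\{p\mid n:p\equiv1\pmod d\}$. Since
$(N-1)_+\le\min(N,\binom N2)$, the first bound in \eqref{eq:AP} gives
\begin{equation}\label{eq:Nd}
 \E_xN_d\ll L/d,\qquad\E_x(N_d-1)_+\ll\min(L/d,L^2/d^2).
\end{equation}
Write $n^*=\rad(n)$. As $\lambda(n^*)$ is the least common multiple of the
numbers $p-1$ with $p\mid n$,
\[
 \Xi(n):=\log\frac{\varphi(n^*)}{\lambda(n^*)}=\sum_d\Lambda(d)(N_d-1)_+.
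\]
The divisibilities $\lambda(n^*)\mid\lambda(n)\mid(n/n^*)\lambda(n^*)$ show that
\begin{equation}\label{eq:Xi}
 0\le\log\frac n{\lambda(n)}-\Xi(n)\le\log\frac n{n^*}+\log\frac n{\varphi(n)}.
\end{equation}
Both terms on the right have mean $O(1)$.

\begin{lemma}\label{lem:typical}
Almost all $n\le x$ belong to $\cT$.
\end{lemma}
\begin{proof}
The bound for $\omega(n)$ follows from \eqref{eq:TK}. The other conditions
follow from Markov's inequality and the following means.
We have $\E_x\log(n/n^*)\ll1$. By \eqref{eq:Nd}, $\E_x\Xi\ll L\log L$ and
$\E_x\Omega(\varphi(n))\ll L^2$. Also
\[
 \Omega(\varphi(n))-\omega(\varphi(n))
 \le\Omega(n/n^*)+\sum_q\sum_{a\ge2}N_{q^a}+\sum_q(N_q-1)_+,
\]
and the right side has mean $O(L\log\log L)$. By \eqref{eq:TK} and
\eqref{eq:levels}, each summand in \eqref{eq:T3} has mean $O(1)$. Finally,
\[
 (\ell(p)-2\omega(p-1))_+\le4(\ell(p)-\omega(p-1))^2/\ell(p).
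\]
Lemma \ref{lem:shifted} with $c(q)=1$ therefore shows that the sum in
\eqref{eq:T4} has mean $O(L)$.
\end{proof}

Let $\Pi^*$ be the completely multiplicative function with $\Pi^*(q)=w(q)$.
Since $1\le w(q)\le L+2$, condition \eqref{eq:T2} gives
\begin{equation}\label{eq:Pistar}
 \Pi(\varphi(n))\le\Pi^*(\varphi(n))
 \le\Pi(\varphi(n))\exp\bigl(O(L(\log L)^2)\bigr)\qquad(n\in\cT).
\end{equation}

\subsection{Pairs with equal totients}
For $1\le j\le J$, put
\[
 \eta_j=-\sum_{\substack{q\le x\\\ell(q)=j}}\log\Bigl(1-\frac1{qw(q)}\Bigr).
\]
By \eqref{eq:levels},
\begin{equation}\label{eq:eta}
 0\le\eta_j\le\frac1{w_j}+O\Bigl(\frac1{w_j^2}+\frac{e^{-j}}{w_j}\Bigr).
\end{equation}
We begin with pairs that have no prime in common.

\begin{lemma}\label{lem:matrix}
Let $0\le r\le2L$ and $\ell_1,\dots,\ell_r\in\{1,\dots,J\}$, and put
$r_j=\#\{i:\ell_i\ge j\}$. Consider all tuples of $2r$ distinct primes
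$p_1,\dots,p_r,p'_1,\dots,p'_r\le x$ such that
\[
 \ell(p_i)=\ell(p'_i)=\ell_i,\qquad
 \prod_i(p_i-1)=\prod_i(p'_i-1)=:u,\qquad\Omega(u)\le L^3.
\]
The sum of $1/(u\,\Pi^*(u))$ over these tuples is at most
\[
 \exp\Bigl(\sum_{j\le J}r_j^2\eta_j-2\sum_{i\le r}\ell_i+O(L\log L)\Bigr).
\]
\end{lemma}
\begin{proof}
We may assume $r\ge1$.

\emph{Encoding a tuple.}
List the prime factors of $u$, with multiplicity, in nonincreasing order.
Call the items of this list \emph{entries}. Assign each entry to a row
$i$ and a column $i'$ of an $r\times r$ array, so that row $i$ has
product $p_i-1$ and column $i'$ has product $p'_{i'}-1$. Fix one such
assignment for each tuple. Rows and columns are both called \emph{lines}.
Each line has an associated prime, and the level of the line is the level
of that prime. At most one line is empty; its prime is $2$ and its level is $1$.

The \emph{leader} of a nonempty line is its earliest entry in the list.
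Let $q_1,\dots,q_t$, in list order, be the entries that lead at least one
line. Thus $t\le2r$. The \emph{pattern} of the tuple consists of $t$ and
the cells of $q_1,\dots,q_t$. There are at most $(2r+1)r^{4r}=\exp(O(L\log L))$
patterns, and we fix one. It determines which lines $q_s$ leads: they are
the lines through its cell that contain none of $q_1,\dots,q_{s-1}$.

Let $e_{ii'}$ be the product of the remaining entries in cell $(i,i')$.
The numbers $e_{ii'}$ and $q_s$ determine the tuple, and
\[
 u\,\Pi^*(u)\ge q_1\cdots q_t\prod_{i,i'}e_{ii'}\Pi^*(e_{ii'}).
\]

\emph{Summing over the leaders.}
Suppose that $q_s$ leads a line with prime $p$ and level $j$. Then
$p=bq_s+1$, where $b\le x$ depends only on the $e_{ii'}$ and on
$q_{s+1},\dots,q_t$. The line has at most $L^3$ entries, and none exceeds
$q_s$. Hence
\[
 \log q_s\ge\frac{\log(p-1)}{L^3}\ge\frac{e^{j-1}}{2L^3}.
\]
If $q_s$ leads two lines, their coefficients $b$ are different, because
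their primes are different. Fix the $e_{ii'}$ and $q_{s+1},\dots,q_t$, and
retain only these conditions on $q_s$. By \eqref{eq:sieve},
\[
 \sum_{q_s}\frac1{q_s}\ll L^8e^{-\Sigma_s},
\]
where $\Sigma_s$ is the sum of the levels of the lines led by $q_s$.
The retained conditions do not involve $q_1,\dots,q_{s-1}$. So we may sum
over $q_1$, then over $q_2$, and so on. Every nonempty line has exactly one
leader, whence $\sum_s\Sigma_s\ge2\sum_i\ell_i-1$. The leaders therefore
contribute at most $\exp(-2\sum_i\ell_i+O(L\log L))$.

\emph{Summing over the other entries.}
Every prime factor of $e_{ii'}$ divides both $p_i-1$ and $p'_{i'}-1$. Its
level is thus at most $\min(\ell_i,\ell_{i'})$. The sum of
$1/(e_{ii'}\Pi^*(e_{ii'}))$ is consequently at most
$\exp\bigl(\sum_{j\le\min(\ell_i,\ell_{i'})}\eta_j\bigr)$.
Exactly $r_j^2$ cells have $\min(\ell_i,\ell_{i'})\ge j$. Multiplying over the
cells proves the lemma.
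\end{proof}

The \emph{type} of $n\in\cT$ is the vector $(n/n^*;k_1(n),\dots,k_J(n))$.
Since $2L\ge k_1\ge\dots\ge k_J\ge0$, there are $e^{O(L)}$ types.
Let $F_0(n)$ count the $m\in\cT$ that have the same type as $n$ and satisfy
$\varphi(m)=\varphi(n)$.

\begin{lemma}\label{lem:pairs}
We have
\[
 \sum_{n\in\cT}\frac{F_0(n)}{\varphi(n)\,\Pi^*(\varphi(n))}
 \le\exp\bigl(-\tfrac12L^2+O(L\log L)\bigr).
\]
\end{lemma}
\begin{proof}
It is enough to sum over the pairs $(n,m)$ of one type $(a;k_1,\dots,k_J)$.
Put $G=\gcd(n^*,m^*)$ and write
\[
 n=aG\,p_1\cdots p_r,\qquad m=aG\,p'_1\cdots p'_r.
\]
The $2r$ displayed primes are distinct. Order each group of $r$ primes by
size. As the types agree, $\ell(p_i)=\ell(p'_i)=:\ell_i$, and these levels are
determined by the type and $G$. With $u$ and $r_j$ as in Lemma \ref{lem:matrix},
\[
 \varphi(n)=a\,\varphi(G)\,u,\qquad r_j\le k_j,\qquad
 \sum_i\ell_i=\sum_jk_j-\sum_{p\mid G}\ell(p).
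\]

The primes dividing $G$ give no saving in the sieve, but the weight
compensates for this. Indeed, $w(q)\ge e^4$ unless $q$ exceeds a fixed
positive power of $x$, and $p-1$ has only $O(1)$ prime factors that large. So
\[
 \log\Pi^*(p-1)\ge4\omega(p-1)-O(1)
 \ge2\ell(p)-2\bigl(\ell(p)-2\omega(p-1)\bigr)_+-O(1).
\]
By \eqref{eq:T1} and \eqref{eq:T4}, every $G$ that occurs satisfies
\[
 \log\Pi^*(\varphi(G))\ge2\sum_{p\mid G}\ell(p)-O(L\log L).
\]
Combine this with Lemma \ref{lem:matrix}. The pairs with a given $G$
contribute at most
\[
 \frac1{\varphi(G)}\exp\Bigl(\sum_j(k_j^2\eta_j-2k_j)+O(L\log L)\Bigr).
\]

Put $\Delta_j=(k_j-w_j)^2/w_j$, so that $k_j^2/w_j\le2w_j+2\Delta_j$.
By \eqref{eq:T3}, the error terms in \eqref{eq:eta} contribute
$O(J+\sum_j\Delta_j)=O(L\log L)$ to the exponent. The main terms give
\[
 \sum_j\Bigl(\frac{k_j^2}{w_j}-2k_j\Bigr)=\sum_j\Delta_j-\sum_jw_j
 =-\tfrac12L^2+O(L\log L).
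\]
It remains to note that $\sum_{G\le x}1/\varphi(G)\ll e^L$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}
Lemma \ref{lem:pairs} controls only a part of each fiber. The next
observation shows that most $n$ lie in a large part of their own fiber.

\begin{lemma}\label{lem:refine}
Let $f$ be a map on a finite set $\mathcal S\supseteq\cT$. Let $c$ be a map
on $\cT$ that takes at most $R$ values on each fiber of $f$. For all but
$|\mathcal S|/L^2$ elements $n\in\cT$,
\[
 \#\{m\in\cT:f(m)=f(n),\ c(m)=c(n)\}
 \ge\frac{\#\{m\in\mathcal S:f(m)=f(n)\}}{RL^2}.
\]
\end{lemma}
\begin{proof}
In a fiber of size $N$, the exceptions form at most $R$ classes, each of
size less than $N/(RL^2)$. Sum over the fibers.
\end{proof}

Let $\cN=\{m:\varphi(m)\le x\}$. Its elements are $O(xL)$, so
$|\cN|/L^2=o(x)$.

\emph{Lower bound for $F$.}
The number of $n\le x$ with $F(n)<\Pi(\varphi(n))/(ZL)$ is at most
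\[
 \sum_{v\le x}\frac{\Pi(v)}{ZL}\le\frac xL\sum_v\nu(v)=\frac xL.
\]
By \eqref{eq:Z}, almost all $n\le x$ therefore have
$F(n)\ge\Pi(\varphi(n))\exp(-\frac12L^2-O(L))$.

\emph{Upper bound for $F$.}
Since $\varphi(n)\le x$, Lemma \ref{lem:pairs} and Markov's inequality give
\[
 F_0(n)\le\Pi^*(\varphi(n))\exp\bigl(-\tfrac12L^2+O(L\log L)\bigr)
\]
for all but $o(x)$ elements of $\cT$. Apply Lemma \ref{lem:refine} with
$\mathcal S=\cN$, $f=\varphi$, and $c$ the type. It gives
$F(n)\le e^{O(L)}F_0(n)$ with $o(x)$ exceptions. Lemma \ref{lem:typical} and
\eqref{eq:Pistar} now prove the formula for $F$.

\emph{The other multiplicities.}
An integer $a\ge1$ has at most $2^{a-1}$ partitions. So there are at most
$2^{\Omega(v)-\omega(v)}$ abelian groups of order $v$. Apply Lemma
\ref{lem:refine} again with $\mathcal S=\cN$ and $f=\varphi$, taking $c(m)$ to be
the isomorphism class of $U(m)$. By \eqref{eq:T2}, almost all $n\le x$ satisfy
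\[
 \#\{m\le x:U(m)\cong U(n)\}\ge F(n)\exp(-O(L\log L)).
\]
The left side is at most $F_U(n)$ and at most $F_\lambda(n)$. Also
$F_U(n)\le F(n)$. Finally, apply the lemma to the integers up to $x$, with
$f=\lambda$ and $c=\varphi/\lambda$. By \eqref{eq:T1}, we obtain
$F_\lambda(n)\le F(n)\exp(O(L(\log L)^2))$ for almost all $n\le x$. \qed

\section{Proof of Theorem \ref{thm:joint}}
By Theorem \ref{thm:local}, it suffices to treat $F$. We reduce both
coordinates to sums of independent variables. The center $M(t)$ is
analyzed at the end of the section.

\subsection{The multiplicity}
Put $t_p=\log_2p$ and $S(n)=\sum_{p\mid n}t_p$. For $n\in\cT$, it follows
from \eqref{eq:T1} and \eqref{eq:Pistar} that
\[
 \log\Pi(\varphi(n))=\sum_{p\mid n}\log\Pi(p-1)+O(L(\log L)^2).
\]
Write $\log\Pi(p-1)=t_p\log L+\varrho(p)$, and set
$H(t)=\int_0^t\log(1+L-s)\dd s$. Mertens' theorem and partial summation give
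$\sum_{q\le p}(\log w(q))/q=H(t_p)+O(\log L)$. With
$c(q)=\log w(q)/\log(L+2)$ in Lemma \ref{lem:shifted}, we thus have
\[
 \varrho(p)=\delta(p)\log(L+2)+H(t_p)-t_p\log L+O(\log L).
\]
Now $H(t_p)-t_p\log L\ll L$, and
\[
 \int_0^LH(t)\dd t=\int_0^Lu\log(1+u)\dd u=\tfrac12L^2\log L-\tfrac14L^2+O(L).
\]
Hence Lemma \ref{lem:shifted} yields
\[
 \sum_{p\le x}\frac{\varrho(p)}p=-\tfrac14L^2+O(L\log L),\qquad
 \sum_{p\le x}\frac{\varrho(p)^2}p\ll L^3.
\]
By \eqref{eq:TK} and Theorem \ref{thm:local},
\begin{equation}\label{eq:Freduce}
 \log F(n)-\tfrac12L^2\log L+\tfrac34L^2
 =\bigl(S(n)-\tfrac12L^2\bigr)\log L+O_\Pp(L^{3/2}).
\end{equation}

\subsection{The exponent in the Bernoulli model}
By \eqref{eq:Xi}, we may replace $\log(n/\lambda(n))$ by $\Xi(n)$.
Put $y=x^{1/\log L}$ and $Q=L^3$. Deleting the terms $d>Q$ changes $\Xi$
by $O(1)$ in mean, by \eqref{eq:Nd}. Deleting the primes $p>y$ then changes
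it in mean by at most
\[
 \sum_{d\le Q}\Lambda(d)\sum_{\substack{y<p\le x\\p\equiv1\ (d)}}\frac1p
 \ll(\log L)^2,
\]
by \eqref{eq:AP}. It changes $S$ by $O(L\log\log L)$ in mean.
All these errors are negligible.

Let $B_p$, for $p\le y$, be independent Bernoulli variables of mean $1/p$.
Since $\log x/\log y\to\infty$, the total variation distance between
$(\ind_{\{p\mid n\}})_{p\le y}$ and $(B_p)_{p\le y}$ tends to zero; this is
the Kubilius model \cite{Ten}. So we need only study
\[
 \widetilde\Xi=\sum_{d\le Q}\Lambda(d)(\widetilde N_d-1)_+,\qquad
 \widetilde S=\sum_{p\le y}t_pB_p,\qquad\text{where}\quad
 \widetilde N_d=\sum_{\substack{p\le y\\p\equiv1\ (d)}}B_p.
\]
By \eqref{eq:AP},
\begin{equation}\label{eq:mu}
 \mu_d:=\E\widetilde N_d=\frac{L+O(\log L)}{\varphi(d)}\qquad(2\le d\le Q^2).
\end{equation}

\emph{Means.}
We have $\Pp(\widetilde N_d=0)=e^{-\mu_d}+O(d^{-2})$, and so
$\E(\widetilde N_d-1)_+=g(\mu_d)+O(d^{-2})$. Since $0\le g'\le1$, and the terms
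$d>Q$ contribute $O(1)$ to $M(L)$,
\begin{equation}\label{eq:means}
 \E\widetilde\Xi=M(L)+O((\log L)^2),\qquad
 \E\widetilde S=\tfrac12L^2+O(L\log\log L).
\end{equation}

\emph{Linearization.}
Put $f(p)=\sum_{d\mid p-1,\,d\le L}\Lambda(d)$. Then
$\widetilde\Xi=\sum_{p\le y}f(p)B_p+R$, where
\[
 R=-\sum_{d\le L}\Lambda(d)\ind_{\{\widetilde N_d\ge1\}}
 +\sum_{L<d\le Q}\Lambda(d)(\widetilde N_d-1)_+.
\]
Let $\nabla_pR$ be the change in $R$ when $B_p$ is switched from $0$ to $1$.
Only the terms with $d\mid p-1$ can change, each by at most $\Lambda(d)$.
A term with $d\le L$ changes only if $\widetilde N_d-B_p=0$, which has
probability $O(e^{-L/(2d)})$. A term with $d>L$ changes only if
$\widetilde N_d-B_p\ge1$, which has probability $O(L/d)$. Both probabilities
are $O(\epsilon_d^2)$, where $\epsilon_d=\min(d/L,L/d)^{1/2}$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
$\Var R\le\sum_p\E(\nabla_pR)^2/p$. Minkowski's inequality and
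\eqref{eq:mu} then give
\[
 \Var R\ll\sum_{p\le y}\frac1p
 \Bigl(\sum_{\substack{d\mid p-1\\d\le Q}}\Lambda(d)\epsilon_d\Bigr)^2
 \ll L\sum_{d,d'\le Q}\frac{\Lambda(d)\Lambda(d')\epsilon_d\epsilon_{d'}}{[d,d']}.
\]
Chebyshev's bound shows that $\sum_d\Lambda(d)\epsilon_d/d\ll1$. So the
coprime pairs contribute $O(1)$ to the last sum. The pairs with $d\mid d'$
contribute $O(\log Q)$, because $\sum_{d\mid d'}\Lambda(d)=\log d'$, and
likewise those with $d'\mid d$. Thus
\begin{equation}\label{eq:VarR}
 \Var R\ll L\log L=o\bigl(L(\log L)^2\bigr).
\end{equation}

\subsection{The Gaussian limit}
By \eqref{eq:mu},
\[
 \sum_{p\le y}\frac{f(p)^2}p
 \sim L\sum_{d,d'\le L}\frac{\Lambda(d)\Lambda(d')}{\varphi([d,d'])}
 \sim L\Bigl((\log L)^2+\sum_{q\le L}\frac{(\log q)^2}q\Bigr)
 \sim\tfrac32L(\log L)^2.
\]
The two terms come from coprime and from non-coprime pairs. Expanding the
cube in the same way, and grouping the powers of each prime, gives
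$\sum_{p\le y}f(p)^3/p\ll L(\log L)^3$. Partial summation in \eqref{eq:AP} gives
\[
 \sum_{p\le y}\frac{f(p)t_p}p
 =\sum_{d\le L}\Lambda(d)\frac{\frac12L^2+O(L\log L)}{\varphi(d)}
 \sim\tfrac12L^2\log L,\qquad
 \sum_{p\le y}\frac{t_p^2}p\sim\tfrac13L^3.
\]
Since $f(p)\le\log p$, the factor $1-1/p$ in $\Var B_p$ changes these sums
by $O(1)$. Consequently the independent vectors
\[
 \frac{B_p-1/p}{\sqrt L}\Bigl(\frac{f(p)}{\log L},\ \frac{t_p}L\Bigr)\qquad(p\le y)
\]
have a total covariance matrix that tends to the matrix of the theorem.
Their third absolute moments sum to $O(L^{-1/2})$. By Lyapunov's theorem
and the Cram\'er--Wold device, their sum has the stated Gaussian limit.
Together with \eqref{eq:Freduce}, \eqref{eq:means}, and \eqref{eq:VarR},
this proves Theorem \ref{thm:joint}. \qed

\subsection{The center and the zeros of the zeta function}
\begin{lemma}\label{lem:center}
If the Riemann hypothesis holds, then $M(t)=t\log t+At+O(\sqrt t)$ for
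$t\ge2$. Conversely, the estimate $M(t)=t\log t+At+O(\sqrt t\log t)$ for
$t\ge2$ implies the Riemann hypothesis.
\end{lemma}
\begin{proof}
For $1<\Re s<2$, we have $\int_0^\infty g(a)a^{-s-1}\dd a=\Gamma(-s)$. Therefore
\begin{equation}\label{eq:Mellin}
 \int_0^\infty M(t)t^{-s-1}\dd t
 =\Gamma(-s)\Bigl(-\frac{\zeta'}\zeta(s)+\mathcal E(s)\Bigr),\qquad
 \mathcal E(s)=\sum_d\Lambda(d)\bigl(\varphi(d)^{-s}-d^{-s}\bigr).
\end{equation}
For $d=q^a$, the last difference is $O(|s|q^{-1}d^{-\Re s})$ in the strip
$\frac14\le\Re s\le2$. So $\mathcal E$ is holomorphic and $O(|s|)$ there.
Moreover, $\mathcal E(1)=\sum_q(\log q)/(q-1)^2=A+1$. Near $s=1$,
\[
 \Gamma(-s)=\frac1{s-1}+\gamma-1+O(|s-1|),\qquad
 -\frac{\zeta'}\zeta(s)=\frac1{s-1}-\gamma+O(|s-1|).
\]
The principal part of the right side of \eqref{eq:Mellin} at $s=1$ is thus
$(s-1)^{-2}+A(s-1)^{-1}$.

Assume the Riemann hypothesis. Invert \eqref{eq:Mellin} and move the line
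to $\Re s=\frac14$. This is justified by the exponential decay of
$\Gamma(-s)$ and the standard bounds for $\zeta'/\zeta$ away from its poles
\cite[Chapters 15 and 17]{Davenport}. We obtain
\begin{equation}\label{eq:explicit}
 M(t)=t\log t+At-\sum_\rho\Gamma(-\rho)t^\rho+O(t^{1/4}),
\end{equation}
where $\rho$ runs over the nontrivial zeros. As $\sum_\rho|\Gamma(-\rho)|$
converges, the first assertion follows.

For the converse, note that $M(t)\ll t^2$. The assumed estimate then
continues the left side of \eqref{eq:Mellin} to $\frac12<\Re s<2$, with no
singularity except at $s=1$. Since $\Gamma(-s)$ has no zeros, $\zeta'/\zeta$
has no pole with $\frac12<\Re s<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}
Put $\kappa=\log K/\log_2K$ and $\alpha_0=1/(1-\beta)$. Note that
$\log_2K=\beta L$. As $F_U\le F$, we prove the upper bound for $F$ and the
lower bound for $F_U$. Constants in this section may depend on the fixed
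parameters.

\subsection{The upper bound}
We use Rankin's method, as Pomerance \cite{Pom80} did for the largest
multiplicity. Fix $1<\alpha<\alpha_0$, and put $k=\lfloor\kappa/\sqrt L\rfloor$.
Then $\log k\sim\beta L$. The number of $m\in\cN$ with $\omega(m)\ge k$ is
\[
 \ll xL\,\frac{(L+O(1))^k}{k!}\le x\exp\bigl(-(\beta+o(1))\kappa\sqrt L\bigr).
\]
The fibers in which such $m$ form at least half have at most twice this many
elements in total. We may discard them.

Suppose that $v=\varphi(n)$ lies outside these fibers and $F(n)\ge K$. Then
$v$ has at least $K/2$ preimages $m$ with $\omega(m)<k$. Each gives an ordered
factorization $v=(m/m^*)\prod_{p\mid m}(p-1)$, which we pad with ones to length
$k$. The factorization determines $m$ up to two choices. So the $k$-fold
divisor function satisfies $\tau_k(v)\ge K/4$. On the other hand,
\[
 \tau_k(q^a)=\binom{k+a-1}a\le\min\bigl(k^a,\ q^a(1-1/q)^{-k}\bigr).
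\]
Let $\Theta$ be completely multiplicative with $\Theta(q)=\min(q,k)$. Then
$\tau_k(v)\le(O(\log k))^k\Theta(v)$, and hence $\Theta(v)\ge K^{1-o(1)}$.

Put $s=\log\alpha/\log k$ and $\sigma=(\log x)^{-1/\alpha}$. Thus
$\Theta(q)^s\le\min(\alpha,q^s)$ and $s\to0$. Rankin's method gives
\[
 \sum_{n\le x}\Theta(\varphi(n))^s
 \le x^{1+\sigma}\exp\Bigl(O\Bigl(\sum_{p\le x}\frac{\Theta(p-1)^s}{p^{1+\sigma}}\Bigr)\Bigr).
\]
For $p>2$, write $p-1=bq$ with $q$ the largest prime factor, and suppose
$Y\le q<Y^2$ with $Y=2^{2^i}$. For fixed $b$, the sum of $1/q$ is
$O(L/\log Y)$ by \eqref{eq:sieve}. The sum of $\Theta(b)^s/b$, over $b$ with no
prime factor above $Y^2$, is $O((\log Y)^\alpha)$. Therefore
\[
 \sum_{p\le x}\frac{\Theta(p-1)^s}{p^{1+\sigma}}
 \ll1+L\sum_YY^{-\sigma}(\log Y)^{\alpha-1}\ll L(\log x)^{1-1/\alpha}.
\]
Since $1-1/\alpha<\beta$, both this bound and $\sigma\log x$ are $o(\kappa)$.
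Markov's inequality now gives
\[
 \Pp_x(F(n)\ge K)\le K^{-s(1-o(1))}e^{o(\kappa)}
 =\exp\bigl(-(\log\alpha+o(1))\kappa\bigr).
\]
Let $\alpha$ increase to $\alpha_0$.

\subsection{The lower bound}
Fix $\epsilon>0$. Now put
\[
 k=\lceil(1+\epsilon)\kappa/L\rceil,\qquad j=\lfloor L\rfloor,\qquad
 X=x^{1/(4k)},\qquad I=(k,X^{1/L^2}].
\]
Then $\log k\sim\beta L$, $\log_2X\sim(1-\beta)L$, and
$T:=\sum_{q\in I}1/(q-1)\sim(1-\beta)L$. Let $\mathcal P$ be the set of primes
$p\in(\sqrt X,X]$ for which exactly $j$ primes of $I$ divide $p-1$.

Choose a prime $p\in(\sqrt X,X]$ with probability proportional to $1/p$. We
compare the events $q\mid p-1$, for $q\in I$, with independent events of
probabilities $1/(q-1)$. In the independent case, exactly $j$ events occur
with probability at least
\begin{equation}\label{eq:exactj}
 e^{-T-1}\frac{(T-j/k)^j}{j!}=\exp\bigl((\beta-\log\alpha_0+o(1))L\bigr).
\end{equation}
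Apply Bonferroni's inequalities for exactly $j$ events in both cases,
stopping at intersections of $j+h$ events. Here $h=\lceil CL\rceil$ and $C$ is
a large constant. In the independent case, the last term is at most
$T^{j+h}/(j!\,h!)\le e^L(e/C)^{CL}$. The coefficients are $e^{O(L)}$, and the
moduli involved are at most $X^{1/10}$. So the Bombieri--Vinogradov theorem
shows that the two truncated sums differ by $O(e^{-C'L})$ for every fixed
$C'$. If $C$ and $C'$ are large, both errors are negligible compared with
\eqref{eq:exactj}. Hence
\[
 \Sigma:=\sum_{p\in\mathcal P}\frac1p\ge\exp\bigl((\beta-\log\alpha_0+o(1))L\bigr).
\]

Consider the integers $n=p_1\cdots p_kP\le x$, where the $p_i$ are distinct
elements of $\mathcal P$ and $P>\sqrt x$ is prime. Since
$p_1\cdots p_k\le x^{1/4}$, their number is
\begin{equation}\label{eq:many}
 \gg\frac x{\log x}\,\frac{(\Sigma-k/\sqrt X)^k}{k!}
 \ge x\exp\bigl(-(1+\epsilon+o(1))\kappa\log\alpha_0\bigr).
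\end{equation}
For each of them, $\varphi(n)$ has at least $kj$ prime factors above $k$,
counted with multiplicity. Put $z=k/2$. By the generating function for
partitions, the number of abelian groups whose order is at most $x$ and has
this property is at most
\[
 \frac x{z^{kj}}\prod_{i\ge1}\ \prod_{q\le k}(1-q^{-i})^{-1}
 \prod_{k<q\le x}\bigl(1-(z/q)^i\bigr)^{-1}
 \le\frac x{z^{kj}}e^{O(zL)}=xK^{-1-\epsilon+o(1)}.
\]
So at most $xK^{-\epsilon+o(1)}$ of these $n$ have $F_U(n)<K$. This is
negligible compared with \eqref{eq:many}. Letting $\epsilon\to0$ completes
the proof. \qed

\begin{remark}
Theorem \ref{thm:local} is not an asymptotic formula for $F(n)$ itself, and it
says nothing about Carmichael's conjecture for an individual $n$. We give no
rate in Theorem \ref{thm:joint}, and Theorem \ref{thm:tail} does not reach
$K=x^c$. If $\zeta(s)\ne0$ for $\Re s>\theta$, moving the line in
\eqref{eq:Mellin} gives $M(t)=t\log t+At+O_\epsilon(t^{\theta+\epsilon})$. The value
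$\theta=7/8$ announced in \cite{OAqrh} would thus reduce the total error in
\eqref{eq:EPS} to $O((\log_2n)^{7/8+\epsilon})$ for almost all $n$. None of our
proofs depends on that preprint.
\end{remark}

\section*{Declaration of AI use}
This manuscript was written by an AI system. Its proofs have not been
formally verified.

\end{document}
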